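# Onset of Polymerization-Induced Phase Separation beyond the Self-Consistent Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when, and at what wavelength, a polymerizing critical mixture starts to demix. We use the nonlinear scalar Cahn–Hilliard–Cook equation with no closure, and prove the results in the weak-noise limit, uniformly in the sample size. For gradual cure, with local feedback of the composition on the reaction, we obtain the selected wavelength and the onset time, including its additive constant. For an arbitrary spatially uniform cure, we find the exact exponential order of the structure factor, which is given by a recursion over harmonics. The recursion shows that linear and self-consistent theories can fail while the fluctuations are still vanishingly small. In an exactly solved two-stage cure they overestimate the wavelength almost threefold.

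## I. INTRODUCTION

Polymer-dispersed liquid crystals are commonly made by curing a solution of a liquid crystal in a monomer until it becomes unstable [1,2]. In this process, called polymerization-induced phase separation (PIPS), the quench deepens while the fluctuations grow. The cure history therefore sets both the time at which a pattern appears and its initial length scale.

Ginzburg and Clark [3] described PIPS by a reaction equation coupled to the Cahn–Hilliard equation. To solve the system, they dropped the feedback of the composition $X$ on the reaction and replaced $X^3$ by $\langle X^2\rangle X$. For a reaction of rate $K$ that reaches the spinodal at time $t_0$, they found an early-stage peak at $k_m^2=K(t-t_0)/4$. They joined this law at $t-t_0=1/K$ to the $t^{-1/4}$ law of Coniglio and Zannetti [4]. The end of the early stage was assumed, and the errors of the approximations were not estimated.

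The analytical theories of a gradual quench known to us are linear. They give a wavelength proportional to the power $-1/6$ of the quench rate and a lag time proportional to the power $-2/3$ [5–7]. Lythe [8] found the logarithmic dependence on the noise in the nonconserved problem. Nonlinear effects have been studied mainly by simulation [9] or by improved closures [10]. In particular, Castellano and Zannetti [11] observed that after a sudden quench they appear first in the wings of the structure factor. The rigorous justifications of linear theory in Refs. [12,13] concern a quench of constant depth. Closest in spirit to our second result is the work of Asch, Avery, Cortez and Scheel [14], who used nonlinear resonances to predict the outcome of a slow passage through the Eckhaus instability.

Here we solve the onset problem without a closure. For gradual cure, we control the coupled equations of Ref. [3] up to an amplitude that does not shrink with the noise. This proves the $1/6$ law for the nonlinear system and gives its crossover to a sudden quench. For arbitrary uniform cure, we derive the nonlinear law that replaces the linear and self-consistent theories, and we locate the threshold at which they fail.

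Section II defines the model and the limit. Section III bounds the distance between the true solution and an approximate one. Section IV solves the kinetics in the two regimes and compares them with the self-consistent theory. Section V discusses the scope of the results.

## II. MODEL AND DIMENSIONLESS VARIABLES

Let $X$ be the deviation of the liquid-crystal fraction from its critical value. Let $Y$ be the conversion and $Y_c$ its value at the spinodal. The local quench depth is $R=(Y-Y_c)/(1-Y_c)\le1$. In the units of Ref. [3], and before any averaging, the equations are

$$\partial_tX=\nabla^2[-RX+X^3-\nabla^2X]+\sqrt{2\theta}\,\nabla\cdot\eta,\qquad X(x,0)=0,\tag{1}$$

$$\partial_tR=K(1-R)^2(1-\gamma X)^2 .\tag{2}$$

The constant $\gamma$ describes dilution of the monomer by the liquid crystal. We have added Cook's thermal noise [15] of strength $\theta$. Here $\eta$ is a Gaussian vector white noise restricted to wavevectors $|k|\le k_0$, with a fixed cutoff $k_0>1$. The sample is a periodic box of side $\ell$ in $d\le3$ dimensions.

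A thermal fluctuation needs about $\Lambda$ e-foldings to reach order one, where

$$\Lambda=\tfrac12\ln(1/\theta).$$

The natural time is therefore $\tau=t/\Lambda$, and the natural rate is $\alpha=K\Lambda$. For a uniform initial conversion, Eq. (2) is solved by

$$R(x,t)=r\Big(\Lambda^{-1}\!\int_0^t(1-\gamma X)^2ds\Big),\tag{3}$$

where $r(\tau)$ is the cure curve of the homogeneous mixture. For Eq. (2) it is $r=z/(1+z)$, with $z=\alpha(\tau-\tau_0)$ and $\tau_0=t_0/\Lambda$.

Other rate laws only change the function $r$. We therefore take Eqs. (1) and (3) as the model, with $r$ bounded and $r\le1$, and consider two cases.

* **Gradual cure.** The feedback $\gamma$ is arbitrary. The curve $r$ is smooth, has a bounded derivative, is negative before $\tau_0$, and vanishes at $\tau_0$. After $\tau_0$ we have $r'>0$, and $\ln r$ is concave.
* **Arbitrary uniform cure.** Here $\gamma=0$, and $r$ is any piecewise continuous curve.

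Gradual cure includes the rate laws $\dot Y\propto Y^m(1-Y)^n$ with $0\le m\le1\le n$, because $Y^m(1-Y)^n/(Y-Y_c)$ decreases for $Y>Y_c$. First-order, bimolecular and simple autocatalytic reactions are examples.

We let $\Lambda\to\infty$ with the curve $r$ fixed, and allow any $\ell\ge\Lambda$. Positive constants $C,c$ may depend on the model, on the bounded interval of $\tau$ considered, and on auxiliary parameters. They never depend on $\Lambda$ or $\ell$, and all limits are uniform in $\ell$.

For fixed $\Lambda$ and $\ell$ the noise acts on finitely many modes. A unique global solution, smooth in $x$, then exists by the usual argument for the stochastic Cahn–Hilliard equation (cf. Ref. [16]): a contraction gives a local solution, and the free energy excludes blow-up. The feedback adds to the free-energy balance only the term $-\frac12\int X^2\partial_tR$, which is bounded by $C\int(1+X^4)$.

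An overbar denotes the spatial average, and $\langle f\rangle=\mathrm E\bar f$. We write $X=\sum_kX_ke^{ikx}$. The structure factor is $S=\ell^d\,\mathrm E|X_k|^2$, and the intensity in a set $B$ of wavevectors is

$$I_B[X]=\sum_{k\in B}\mathrm E|X_k|^2 .$$

Let $Z$ solve Eq. (1) with $R$ replaced by $r(t/\Lambda)$ and without the cubic term. In this linear theory a mode grows by the factor $e^{\Lambda G}$ between the slow times $\sigma$ and $\tau$, where

$$G(k;\sigma,\tau)=\int_\sigma^\tau k^2\,[r(\sigma')-k^2]\,d\sigma'.\tag{4}$$

The field $Z$ is Gaussian and contains only modes with $|k|\le k_0$. Its covariance is

$$\mathrm E[Z_k(\Lambda\sigma)Z_{k'}(\Lambda\sigma')]=\delta_{k,-k'}\frac{2\Lambda k^2}{\ell^{d}}\int_0^{\min(\sigma,\sigma')}e^{\Lambda[G(k;\zeta,\sigma)+G(k;\zeta,\sigma')-2]}\,d\zeta .\tag{5}$$

We call $\zeta$ the seeding time and put $a(t)^2=\langle Z^2\rangle$.

## III. KINETIC EQUATIONS FOR THE ERROR

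A large sample contains rare regions where $X$ is not small, so pointwise perturbation theory cannot be uniform in $\ell$. We use averages and the monotonicity of $X^3$ instead.

Let $U$ be a spatially smooth field of zero mean, with $U(0)=0$, that satisfies

$$\partial_tU=\nabla^2[-rU+U^3-\nabla^2U-F]+\sqrt{2\theta}\,\nabla\cdot\eta$$

with some residual $F$. For example, $U=Z$ has $F=Z^3$. With $v=X-U$ and $D=R-r(t/\Lambda)$, the noise cancels:

$$\partial_tv=\nabla^2[-rv-\nabla^2v+X^3-U^3+F-DX].\tag{6}$$

Fix $\mu>0$, write $r_+=\max(r,0)$, and define

$$\lambda=\tfrac14r_+^2+\mu,\qquad w(t)=e^{-2\int_0^t\lambda\,ds},\qquad J=\sum_{k\ne0}|v_k|^2/k^2 .$$

We work with one realization of the noise and take expectations last. Equation (6) gives

$$\tfrac12\dot J=r\overline{v^2}-\overline{|\nabla v|^2}-\overline{(X^3-U^3)v}-\overline{Fv}+\overline{DXv}.$$

The cubic term satisfies $(X^3-U^3)v\ge v^4/4$. Choose $\epsilon>0$ so that $(r+3\epsilon)_+^2/4\le\lambda$. Then $(r+3\epsilon)\overline{v^2}-\overline{|\nabla v|^2}\le\lambda J$, mode by mode. Young's inequality applied to the last two terms yields

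$$\tfrac12\dot J+\epsilon\,\overline{v^2}+\tfrac14\overline{v^4}\le\lambda J+\frac1{4\epsilon}\Big(\overline{F^2}+\overline{D^2X^2}\Big).\tag{7}$$

To bound the feedback, put $Q=\Lambda^{-1}\int_0^tX^2ds$. For gradual cure $r$ is bounded and Lipschitz, and $t\le C\Lambda$. Hence Eq. (3) and the Cauchy–Schwarz inequality give

$$|D|\le C\min(1,\,Q^{1/2}+Q)\le CQ^{1/2}.$$

With $p=(\overline{X^4})^{1/2}$, it follows that $\overline{D^2X^2}(t)\le C\Lambda^{-1}p(t)\int_0^tp\,ds$. For $s\le s'$ we have $w(s')\le\sqrt{w(s')w(s)}\,e^{-\mu(s'-s)}$. The kernel $e^{-\mu s}$ has integral $1/\mu$, so Young's convolution inequality gives

$$\int_0^tw\,\overline{D^2X^2}\,ds\le\frac C{\mu\Lambda}\int_0^tw\,p^2ds\le\frac{C}{\mu\Lambda}\int_0^tw\,\big(\overline{v^4}+\overline{U^4}\big)ds.\tag{8}$$

Multiply Eq. (7) by $w$ and integrate. For large $\Lambda$, the $v^4$ term from Eq. (8) is absorbed on the left. Since $D=0$ when $\gamma=0$, in both cases we obtain

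$$w(t)\,\mathrm EJ(t)+\int_0^tw\,\langle v^2+v^4+D^2X^2\rangle\,ds\le C\int_0^tw\,\langle F^2+\gamma^2U^4\rangle\,ds.\tag{9}$$

We also need a bound at a single time that includes the short wavelengths. For $u=X-Z$,

$$\tfrac12\frac d{dt}\overline{u^2}=-\overline{(\nabla^2u)^2}-\overline{(ru+DX)\nabla^2u}-3\,\overline{X^2(\nabla u+\nabla Z)\cdot\nabla u}.$$

Completing two squares bounds the right side by $\frac14\overline{(ru+DX)^2}+\frac34\overline{X^2|\nabla Z|^2}$. The field $\nabla Z$ is Gaussian, with mean square at most $k_0^2a^2$. Integrate from $s$ to $t$ and average over $s\in[t-1,t]$, or take $s=0$ if $t<1$. This gives

$$\langle u^2\rangle(t)\le C\int_{(t-1)_+}^t\big[\langle u^2+X^4+D^2X^2\rangle+a^4\big]ds.\tag{10}$$

## IV. SOLUTIONS OF THE KINETIC EQUATIONS

### A. Gradual Cure: Selection by the Primary Mode

Put $q=k^2$. The gain $G$ is largest when the mode is seeded at the time $\sigma$ at which it becomes unstable, $r(\sigma)=q$. The largest gain is thus

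$$H(q,\tau)=q\int_0^\tau(r-q)_+\,d\sigma',\qquad h(\tau)=\max_qH(q,\tau).$$

For $\tau>\tau_0$ the maximum lies in $0<q<r(\tau)$. A stationary point in this interval satisfies

$$r(\sigma_m)=q_m,\qquad\int_{\sigma_m}^\tau(r-2q_m)\,d\sigma=0.\tag{11}$$

Thus the mean of $r$ over $[\sigma_m,\tau]$ is $2q_m$, and so $\xi=\ln[r(\tau)/q_m]$ exceeds $\ln2$. Concavity of $\ln r$ has two consequences.

First, $r'(\sigma_m)/q_m\ge\xi/(\tau-\sigma_m)$. Hence

$$\partial_q^2H=-2(\tau-\sigma_m)+\frac{q_m}{r'(\sigma_m)}\le-\Big(2-\frac1{\ln2}\Big)(\tau-\sigma_m)<0 .$$

Every stationary point is a nondegenerate maximum, so there is only one.

Second, the mean of $r$ is at least $q_m(e^\xi-1)/\xi$. Since $3/\ln4>2$, this forces $\xi<\ln4$. Therefore

$$\tfrac14r<q_m<\tfrac12r,\qquad h'=q_m(r-q_m)\ge\tfrac3{16}r^2.\tag{12}$$

In particular, there is a unique time $\tau_*$ with $h(\tau_*)=1$.

Equation (5) gives $a^2\le C\Lambda e^{2\Lambda(h-1)}$ for all $\tau\le\tau_*$. On compact intervals of $\tau>\tau_0$ we can apply Laplace's method in $(q,\zeta)$. The spacing $2\pi/\ell$ is much smaller than the peak width $\Lambda^{-1/2}$, so the sum over $k$ may be replaced by an integral. At the maximum,

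$$G_{qq}=-2(\tau-\sigma_m),\qquad G_{\zeta\zeta}=-q_mr'(\sigma_m),\qquad G_{q\zeta}=q_m .$$

The determinant is $-q_mr'(\sigma_m)\partial_q^2H>0$. With $\omega_d$ the area of the unit sphere ($\omega_1=2$), we find, uniformly on such intervals,

$$a^2=[A(\tau)+o(1)]\,e^{2\Lambda[h(\tau)-1]},\qquad A=\frac{\pi\omega_d\,q_m^{d/2}}{(2\pi)^d\sqrt{2q_mr'(\sigma_m)(\tau-\sigma_m)-q_m^2}}.\tag{13}$$

We now return to the nonlinear system. For $t\le\Lambda\tau_*$ the amplitude $a$ is bounded, so $\langle Z^6+Z^4\rangle\le Ca^4$. Equation (9) with $U=Z$, followed by Eq. (10), gives

$$\langle(X-Z)^2\rangle(t)\le CV(t),\qquad V(t)=\frac1{w(t)}\int_0^tw\,a^4ds .$$

The question is whether errors made early can outgrow the signal. They cannot, because Eq. (12) implies $2h'-\lambda\ge r_+^2/8-\mu$. Fix $\tau_0<\tau_2<\tau_1<\tau_*$, and choose $\mu$ so that

$$\mu<\frac{r(\tau_2)^2}8,\qquad\mu\tau_*<\int_{\tau_2}^{\tau_1}\frac{r^2}8\,d\sigma .$$

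For $\tau_1\le t/\Lambda\le\tau_*$, consider the ratio $w(s)a(s)^4/[w(t)a(t)^4]$. If $s\ge\Lambda\tau_2$, Eq. (13) bounds it by $Ce^{-c(t-s)}$. If $s\le\Lambda\tau_2$, the cruder bound on $a(s)$ bounds it by $C\Lambda^2e^{-c\Lambda}$. Integration over $s$ gives $V\le Ca^4$, that is,

$$\langle(X-Z)^2\rangle\le Ca^4\qquad(\tau_1\le t/\Lambda\le\tau_*).\tag{14}$$

Since $V$ increases with $t$, the variance $\langle X^2\rangle$ is exponentially small before $\Lambda\tau_1$. From then until $\Lambda\tau_*$, we have $|\langle X^2\rangle^{1/2}-a|\le Ca^2$.

Put $\nu=h'(\tau_*)$. By Eq. (13), $a(\Lambda\tau_*-s)\le Ce^{-cs}$ in this range, and $a(\Lambda\tau_*-s)\to A(\tau_*)^{1/2}e^{-\nu s}$ uniformly for bounded $s$. Moreover, the spectrum of $Z$ concentrates at $k^2=q_m$. This proves our first result.

*For gradual cure, with any feedback $\gamma$, fix a sufficiently small $\delta>0$. The first time at which $\langle X^2\rangle$ reaches $\delta^2$ is*

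$$t_\delta=\Lambda\tau_*+\frac1\nu\ln\frac{\delta}{\sqrt{A(\tau_*)}}+O(\delta)+o(1).\tag{15}$$

*At that time $X$ equals the Gaussian field $Z$ up to a relative root-mean-square error $O(\delta)$. Any fixed neighborhood of the shell $k^2=q_m(\tau_*)$ contains all but a fraction $O(\delta^2)+o(1)$ of the intensity.*

For the bimolecular reaction (2), put $y=(1-q)/(1-r)>1$. Then

$$\alpha\int_0^\tau(r-q)_+d\sigma'=y-1-\ln y,\qquad\alpha(\tau-\sigma)=\frac{y-1}{1-q},$$

and Eq. (11) gives the peak in parametric form:

$$k_m^2=\frac{y-1-\ln y}{2y-2-\ln y},\qquad K(t-t_0)=2y-1-\frac{y\ln y}{y-1}.\tag{16}$$

The onset condition $h=1$ becomes

$$\frac{(y-1-\ln y)^2}{2y-2-\ln y}=\alpha=\frac K2\ln\frac1\theta.\tag{17}$$

For small $\alpha$, expansion about $y=1$ gives the onset values

$$k_*\simeq\Big[\frac K4\ln\frac1\theta\Big]^{1/6},\qquad t_*-t_0\simeq3\Big[\frac{\ln(1/\theta)}{4K^2}\Big]^{1/3}.\tag{18}$$

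These are the exponents predicted by linear theory [5–7]. For large $\alpha$ one recovers the sudden-quench values $k_*^2=1/2$ and $t_*-t_0=4\Lambda$.

Three comparisons with Ref. [3] follow. The neglect of feedback is justified up to onset, since $\gamma$ enters Eq. (15) only through the error terms. The early peak lies at $k_m^2\simeq K(t-t_0)/3$, rather than $K(t-t_0)/4$, because noise replenishes each mode until it becomes unstable. Finally, the early stage ends at a value of $K(t-t_0)$ that runs from zero to infinity with $\alpha$, so it cannot in general be matched to the late stage at $K(t-t_0)=1$.

### B. Arbitrary Cure: The Hierarchy of Harmonics

For a general cure curve Eq. (12) fails, and harmonics generated by $X^3$ may overtake the primary mode. We now set $\gamma=0$ and define exponents $\psi_n$ for odd $n$ by

$$\psi_1(k,\tau)=-1+\max_{0\le\sigma\le\tau}G(k;\sigma,\tau)\qquad(|k|\le k_0),\tag{19}$$

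$$\psi_n(k,\tau)=\max\Big[G(k;\sigma,\tau)+\sum_{i=1}^3\psi_{n_i}(k_i,\sigma)\Big]\qquad(n\ge3).\tag{20}$$

We set $\psi_1=-\infty$ for $|k|>k_0$. The maximum in Eq. (20) is over $0\le\sigma\le\tau$, $n_1+n_2+n_3=n$ and $k_1+k_2+k_3=k$.

Equivalently, consider a *history*: a ternary tree whose $n$ leaves carry seeding times and wavevectors of length at most $k_0$. At each vertex three lines merge into one that carries the sum of their wavevectors. Times increase toward the root line, which ends at $\tau$. The *score* of the history is $-n$ plus the sum of $G$ over all lines. Then $\psi_n(k,\tau)$ is the best score with root wavevector $k$.

Put

$$\psi=\sup_n\psi_n,\qquad\Psi(\tau)=\sup_k\psi(k,\tau),\qquad\tau_c=\sup\Big\{\tau:\ \sup_{\sigma\le\tau}\Psi(\sigma)<0\Big\}.$$

Our second result is the following.

*For any uniform cure, any $0<\tau<\tau_c$, and any nonempty bounded open set $B$ of wavevectors,*

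$$\lim_{\Lambda\to\infty}\frac{\ln I_B[X(\Lambda\tau)]}{2\Lambda}=\sup_{k\in B}\psi(k,\tau),\qquad\lim_{\Lambda\to\infty}\frac{\ln\langle X^2\rangle(\Lambda\tau)}{2\Lambda}=\Psi(\tau).\tag{21}$$

*If $\tau_c$ is finite, then $\Psi(\tau)\to0$ as $\tau\uparrow\tau_c$. Thus $\Lambda\tau_c$ is the onset time, to logarithmic accuracy in the amplitude.*

The proof combines a high-order expansion with a crude bound on its remainder, a strategy due to Grenier [17]. Tree expansions with Gaussian data were used for the Allen–Cahn equation in Ref. [18]. The points specific to our problem are that high orders are negligible all the way to $\tau_c$, and that the best history cannot be cancelled.

**Step 1: high orders are small.** Suppose that $\psi_n(\cdot,\sigma_0)\le-b_n$ for all $n$. Assume that $b_n\ge\delta>0$, $b_1\le1$, and $b_{n_1+n_2+n_3}\le b_{n_1}+b_{n_2}+b_{n_3}$. We claim that

$$\psi_n(\cdot,\tau)\le-b_n\Big[1-\frac{\tau-\sigma_0}{4\delta}\Big]\qquad(\sigma_0\le\tau\le\sigma_0+4\delta).\tag{22}$$

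All growth rates are at most $1/4$. A choice $\sigma\le\sigma_0$ in Eq. (19) or (20) therefore gives at most $-b_n+(\tau-\sigma_0)/4$. A choice $\sigma>\sigma_0$ gives at most

$$-b_n\Big[1-\frac{\sigma-\sigma_0}{4\delta}\Big]+\frac{\tau-\sigma}4 .$$

For $n=1$ this follows from $b_1\le1$, and for $n\ge3$ from induction and subadditivity. Since $b_n\ge\delta$, both bounds imply Eq. (22).

Note that $\Psi\ge-1$ always. For $\sigma_0<\tau_c$, take $b_n=\delta=-\Psi(\sigma_0)$. Equation (22) then gives $\tau_c\ge\sigma_0+4\delta$. Hence $-(\tau_c-\sigma_0)/4\le\Psi(\sigma_0)<0$, which proves that $\Psi\to0$ at a finite $\tau_c$.

Now fix $\tau<\tau_c$, so that $\Psi\le-\delta$ on $[0,\tau]$ for some $\delta\in(0,1]$. If $\psi_n\le-cn$ at some time in this interval, with $c\le\delta$, we may take $b_n=\max(\delta,cn)$. Equation (22) then gives $\psi_n\le-cn/2$ for a further time $2\delta$. Initially $\psi_n\le-n$. After finitely many steps we obtain a constant $c>0$ with

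$$\psi_n(k,\sigma)\le-cn\qquad\text{for all }n,\ k\text{ and }\sigma\le\tau.\tag{23}$$

**Step 2: upper bound at each order.** Let $Z_1=Z$, and for odd $n\ge3$ let

$$Z_{n,k}(\Lambda\tau)=-\Lambda k^2\int_0^\tau e^{\Lambda G(k;\sigma,\tau)}\sum_{n_1+n_2+n_3=n}\big(Z_{n_1}Z_{n_2}Z_{n_3}\big)_k(\Lambda\sigma)\,d\sigma .$$

Iteration writes $Z_n$ as a finite sum over trees, with a factor $Z$ at each of the $n$ leaves. Every tree has $(n-1)/2$ vertices, so all trees of a given order have the same sign.

By Wick's theorem and Eq. (5), $I_B[Z_n]$ is a finite sum over two trees and over pairings of their $2n$ leaves. Each term has the form

$$2^n\Lambda^{2n-1}\,\ell^{-nd}\sum_{\text{wavevectors}}\int\Big(\prod k^2\Big)\,e^{\Lambda(\text{score}+\text{score}')}\,d(\text{times}).\tag{24}$$

Paired leaves share a seeding time and, up to sign, a wavevector. The product contains one factor for each vertex and one for each pair. Both histories have the same root wavevector in $B$. There are at most $n$ free wavevectors, each with at most $C\ell^d$ values. Therefore

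$$I_B[Z_n]\le C_n\Lambda^{2n-1}e^{2\Lambda\beta_n},\qquad\beta_n=\sup_B\psi_n(\cdot,\tau).\tag{25}$$

The same bound holds at earlier times and for $B=\mathbb R^d$. The field $Z_n$ is statistically homogeneous and is a polynomial of degree $n$ in Gaussian variables. Hypercontractivity [19] therefore gives $\langle|Z_n|^j\rangle\le C_{n,j}\langle Z_n^2\rangle^{j/2}$ for $j\ge2$.

**Step 3: lower bound at each order.** Let ${:}Z_n{:}$ be the Wick-ordered part of $Z_n$, that is, its orthogonal projection on the $n$th Wiener chaos [19]. Its intensity is the sum of those terms (24) in which every pair joins the two trees. All these terms are nonnegative, so we may keep just one.

Suppose that $\beta_n$ is finite, and choose a history with root in $B$ and score above $\beta_n-\epsilon$. The score is continuous and $B$ is open. After a small perturbation, we may therefore assume that the times are strictly ordered along the tree and lie in $(0,\tau)$, that the leaves have $|k_i|<k_0$, and that no line has zero wavevector.

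Take two copies of this tree and pair corresponding leaves. Restrict the times and wavevectors in Eq. (24) to a small fixed neighborhood of the chosen history. This neighborhood has positive measure in the times and contains at least $c\ell^{nd}$ sets of wavevectors. The product of the factors $k^2$ is bounded below on it. Hence, for large $\Lambda$,

$$I_B[{:}Z_n{:}]\ge c\,e^{2\Lambda(\beta_n-2\epsilon)}.\tag{26}$$

**Step 4: the remainder.** The sum $U=\sum_{n\le N}Z_n$ is an approximate solution in the sense of Sec. III. Its residual $F$ is the sum of the products $Z_{n_1}Z_{n_2}Z_{n_3}$ with all $n_i\le N$ and $n_1+n_2+n_3>N$. Equations (23) and (25), with Hölder's inequality, give

$$\langle F^2\rangle\le C_N\Lambda^{C_N}e^{-2cN\Lambda},$$

where $c$ does not depend on $N$. Use Eq. (9) with $\mu=1/4$, for which $e^{-\Lambda\tau}\le w\le1$. For any prescribed $M$, a sufficiently large $N$ then gives, for large $\Lambda$,

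$$\mathrm EJ(\Lambda\tau)+\int_0^{\Lambda\tau}\langle v^2+v^4\rangle\,ds\le e^{-M\Lambda}.\tag{27}$$

Since $B$ is bounded, $I_B[v]\le C\,\mathrm EJ$ is negligible.

**Step 5: different orders cannot cancel.** Let $\beta=\sup_n\beta_n$. It is finite, because $\psi_n(k,\tau)\ge-n$ for $|k|\le nk_0$. By Eq. (23), it is attained at finitely many $n$. Let $n_*$ be the largest of these, and take $N\ge n_*$.

Equation (25) gives $I_B[U]\le e^{2\Lambda\beta+o(\Lambda)}$. For the reverse inequality, project $U$ on the chaos of order $n_*$, which cannot increase $I_B$. Terms with $n<n_*$ vanish under this projection. Terms with $n>n_*$ have $\beta_n<\beta$ and are exponentially smaller. The remaining term obeys Eq. (26), with $\epsilon$ arbitrarily small. Together with Step 4, this proves the first limit in Eq. (21).

Taking $B$ large gives the lower bound in the second limit. For the upper bound, insert $X=U+v$ into Eq. (10) and use Eqs. (25) and (27). The exponents at times $\sigma\in[\tau-1/\Lambda,\tau]$ satisfy

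$$\psi_n(k,\sigma)\le\psi_n(k,\tau)-G(k;\sigma,\tau)\le\Psi(\tau)+C_N/\Lambda$$

for $n\le N$ and $|k|\le Nk_0$. The fourth moments are of smaller order because $\Psi(\tau)<0$. Hence $\langle X^2\rangle\le e^{2\Lambda\Psi(\tau)+o(\Lambda)}$, which completes the proof.

### C. Breakdown of the Self-Consistent Approximation

We continue with uniform cure. Let $L(\tau)=\max_k\psi_1$, and let $\tau_*$ be its first zero. For gradual cure $L=h-1$, so this agrees with the earlier definition.

The self-consistent theory replaces $r$ by $r-\langle X^2\rangle_{\rm sc}$. Its structure factor is therefore at most the linear one, $S_0$, which gives $\langle X^2\rangle_{\rm sc}\le a^2$. It follows that

$$S_0\exp\Big(-2k_0^2\int_0^ta^2ds\Big)\le S_{\rm sc}\le S_0 .$$

For $\tau<\tau_*$ the integral tends to zero, so the self-consistent and linear theories coincide. The exact solution has $\tau_c\le\tau_*$, because $\Psi\ge L$. We now give a condition for equality and a condition for strict inequality.

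*If the linear peak always grows at no less than one third of the fastest available rate, that is, if $L'\ge r_+^2/12$ almost everywhere up to $\tau_*$, then $\Psi=L$ up to $\tau_*$, and $\tau_c=\tau_*$.*

Indeed, $L$ is Lipschitz. If all lower orders are at most $L$, then Eq. (20) gives

$$\psi_n(k,\tau)\le\max_\sigma\Big[3L(\sigma)+\tfrac14\int_\sigma^\tau r_+^2\,d\sigma'\Big]\le3L(\tau)\le L(\tau).\tag{28}$$

The fraction one third cannot be lowered. Write $k_*^2=\rho\,r(\tau_*)$ for a maximizer of $\psi_1(\cdot,\tau_*)$. The growth rate of this mode is one third of the fastest rate when $3\rho(1-\rho)=1/4$. The smaller root of this equation is

$$\rho_c=\frac12-\frac1{\sqrt6}\approx0.092 .$$

*If $d\ge2$, $r$ is continuous and positive at $\tau_*$, and $\rho<\rho_c$, then $\tau_c<\tau_*$.*

To see this, note that the mode $k_*$ was seeded no later than $\tau_*-4$, since its gain is one. For $d\ge2$, three vectors of length $|k_*|$ can add up to any $k$ with $|k|\le3|k_*|$. Merge them at time $\tau_*-\epsilon$, choosing $k^2=\min(9k_*^2,r/2)$. Then

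$$\psi_3(k,\tau_*)\ge\epsilon\,[k^2(r-k^2)-3k_*^2(r-k_*^2)]+o(\epsilon).$$

For $1/18\le\rho<\rho_c$, the bracket equals $r^2[1/4-3\rho(1-\rho)]>0$. For $\rho<1/18$, it equals $r^2[9\rho(1-9\rho)-3\rho(1-\rho)]>0$. For small $\epsilon$ this history has a positive score at $\tau_*$, and hence slightly earlier. Thus $\tau_c<\tau_*$.

The hierarchy can be solved exactly for a two-stage cure, in any $d\le3$. This idealizes a partial cure, a waiting period, and a rapid final cure. Take

$$r=\tfrac19\quad(\tau<288),\qquad r=1\quad(\tau\ge288),\qquad s=\tau-288 .$$

During the second stage, up to the linear onset, Eq. (19) gives

$$L(s)=\frac{(32+s)^2}{4(288+s)}-1,\qquad k_m^2=\frac{32+s}{2(288+s)}.\tag{29}$$

The linear and self-consistent theories therefore predict onset at $s=\sqrt{1028}-30\approx2.06$.

At $s=0$ the peak modes have $k^2=1/18$ and score $-1/9$. Three parallel ones merge into a mode with $k^2=1/2$, whose score is then

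$$P(s)=-\tfrac13+\tfrac14s .$$

We claim that no history with $n\ge3$ does better for $s<4/3$. Put $g=P-3\max(L,P)$. Then $g(0)=0$. Also $g>0$ on $(0,4/3)$, because there $P<0$ and $3L'=3k_m^2(1-k_m^2)<1/4$.

Equation (28) holds during the first stage, so every history with $n\ge3$ leaves that stage with a score of at most $-1/3$. In the second stage the growth rate is $\frac14-(k^2-\frac12)^2$. Induction on $n$ in Eq. (20), with the lower orders bounded by $\max(L,P)$, now gives

$$\psi_n(k,s)\le P(s)-\min_{0\le s'\le s}\Big[g(s')+(s-s')\big(k^2-\tfrac12\big)^2\Big]\qquad(n\ge3).\tag{30}$$

For $0<s<4/3$, the minimum vanishes only at $k^2=1/2$. Hence

$$\Psi=\max(L,P),\qquad\tau_c=288+\tfrac43 .\tag{31}$$

The difference $P-L$ increases with $s$. It is positive at $s=6/5$, where $P=-1/30$ and $L<-1/25$. By Eq. (21), for $6/5\le s<4/3$ the intensity in any fixed ball $|k|<k_1$, with $k_1>1$, therefore concentrates on the shell $k^2=1/2$.

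At the same times, Eq. (29) places the self-consistent peak at $k_m^2<1/17$. That theory thus overestimates the wavelength by a factor above $2.9$ and underestimates the intensity by a power of $\theta$. Both errors occur while $\langle X^2\rangle$ still tends to zero with the noise.

## V. CONCLUSIONS

We have determined the onset of critical PIPS in the weak-noise limit directly from the nonlinear equations. For gradual cure with local feedback, Eqs. (14) and (15) give the pattern and the onset time up to a small amplitude that is independent of the noise and the sample size. Equations (16)–(18) give the dependence on the rate of a bimolecular reaction.

For arbitrary uniform cure, Eqs. (19)–(21) give the exponential order of the whole spectrum. A small amplitude does not by itself justify linearization or the self-consistent closure. The cubic term, which only damps fluctuations in the closure, can advance the onset and select a different wavelength.

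For uniform cure, the results also cover a mobility $\Gamma$ that depends on conversion, with the noise variance proportional to $\Gamma$. One uses $\int\Gamma\,d\tau$ as the time. If gelation stops this clock before $\tau_c$, Eq. (21) gives the spectrum frozen into the gel.

We have assumed a critical composition, a quartic free energy and a noise cutoff. The limit is taken at fixed $K\ln(1/\theta)$, and Eq. (18) describes small values of this parameter after that limit. Equation (21) has logarithmic accuracy only and excludes feedback, whose vertices have mixed signs and would spoil Step 3. We have proved nothing about late-stage coarsening, for which our results supply the starting time and length. Off-critical mixtures, where nucleation competes with spinodal growth, remain open.
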